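\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title[Regular sequences over B\"uchi arithmetic]{Regular sequences over B\"uchi arithmetic: synchronization or multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $k$-regular sequence $f$ either has a $k$-automatic graph or defines multiplication over B\"uchi arithmetic $(\N,+,V_k)$. We characterize the first case by a linear representation of $f$ and deduce that it is decidable whether a $k$-regular sequence is $k$-synchronized. The decision procedure extends to Pisot numeration systems. We also show that adjoining the counting function of a $k$-automatic set to Presburger arithmetic always produces one of five structures.
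\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$. There are two standard ways to extend the notion of a $k$-automatic sequence to unbounded sequences. A sequence $f$ is $k$-\textbf{regular}, in the sense of Allouche and Shallit \cite{AS92}, if $f(n)$ is obtained by multiplying matrices indexed by the base-$k$ digits of $n$. It is $k$-\textbf{synchronized}, in the sense of Carpi and Maggi \cite{CM01}, if a finite automaton recognizes the pairs $(n,f(n))$ in base $k$. Equivalently, $f$ is definable in B\"uchi arithmetic $(\N,+,V_k)$, where $V_k(n)$ is the greatest power of $k$ dividing $n$. Synchronized sequences form a proper subclass of the regular ones \cite{CM01}.

The two classes behave very differently. Every first-order statement about a synchronized sequence is decidable, whereas Krenn and Shallit \cite{KS22} showed that basic problems about the growth, images and preimages of regular sequences are undecidable. It is therefore useful to know when a regular sequence is synchronized. This has been settled for particular sequences and families. For example, the subword complexity of an automatic sequence is synchronized, while its number of unbordered factors need not be \cite{GSS13}. The usual obstruction is growth: a synchronized sequence is $O(n)$, and if it is unbounded then it is not $o(n)$ (see \cite{LRS17,Sh21}). To our knowledge, no general test has been available.

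A related problem is whether a regular sequence that is not synchronized can be added to B\"uchi arithmetic without losing decidability. Undecidability is known for several specific expansions, including those by $k^x$ (Cherlin and Point \cite{CP86}, for $k=2$), by $V_\ell$ (Villemaire \cite{V92}), and by $\ell^{\N}$ (B\`es \cite{Bes97}), where $\ell$ is multiplicatively independent of $k$. The first amounts to adding the regular sequence $\lfloor\log_k n\rfloor$.

We solve both problems, in any number of variables.

\begin{thm}\label{thm:main}
Let $f\colon\N^d\to\Z$ be $k$-regular. Then either $f$ is $k$-synchronized, or $(\N,+,V_k,f)$ defines multiplication. Given a linear representation of $f$, one can decide which case holds and, in the first case, construct an automaton for the graph of $f$.
\end{thm}

In particular, the theory of $(\N,+,V_k,f)$ is decidable exactly when $f$ is synchronized. In Theorem \ref{thm:char} we also give an algebraic criterion. It says that the minimal linear representation of $f$ has an invariant subspace such that the digit matrices generate a finite monoid on the quotient, and also on the subspace once they are divided by $k$.

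The proof starts from the observation that the matrix products in this representation are definable from $f$. We then measure powers of their eigenvalues in three ways: by size, by divisibility by $k$, and by period modulo $k^j$. Unless the eigenvalue has a very special form, one of these measurements defines addition of exponents. A two-parameter version of the argument produces the invariant subspace, and finiteness comes from the solution of the Burnside problem for matrix semigroups.

Definitions and background are collected in \S\ref{sec:pre}. We treat the powers of one matrix in \S\ref{sec:one} and deduce Theorem \ref{thm:main} in \S\ref{sec:gen}. In \S\ref{sec:fur} we classify the expansions of Presburger arithmetic by counting functions of automatic sets, extend the decision procedure to Pisot numeration systems, and pose two questions.

\section{Preliminaries}\label{sec:pre}

\subsection{B\"uchi arithmetic}

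Let $\Sigma=\{0,\dots,k-1\}^d$. For a word $w=a_{\ell-1}\cdots a_0$ over $\Sigma$, put
\[
[w]=\sum_{i<\ell}k^ia_i\in\N^d,\qquad w_{>i}=a_{\ell-1}\cdots a_{i+1},\qquad w_{<i}=a_{i-1}\cdots a_0 .
\]
A set $X\subseteq\N^d$ is $k$-\textbf{automatic} if $\{w:[w]\in X\}$ is a regular language. We write $\calB_k=(\N,+,V_k)$.

\begin{fact}[B\"uchi, Bruy\`ere; see \cite{BHMV94}]\label{fact:BB}
The sets definable in $\calB_k$ are, effectively, the $k$-automatic sets. The theory of $\calB_k$ is decidable. For $q\ge1$, the structures $\calB_k$ and $\calB_{k^q}$ have the same definable sets.
\end{fact}

We regard a function into $\Z$ as the pair formed by its positive and negative parts. A function into $\Q$ is called definable if some positive integer multiple of it is a definable function into $\Z$. Vectors and matrices are treated entrywise. A function $\N^d\to\Z$ is $k$-\textbf{synchronized} if it is definable in $\calB_k$.

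\begin{defn}
Let $\calM$ be an expansion of $\calB_k$. A relation $R\subseteq\N^m$ is \textbf{definable on exponents} if $\calM$ defines
\[
\{(k^{n_1},\dots,k^{n_m}):(n_1,\dots,n_m)\in R\}.
\]
We also allow finite sets $A\subseteq\N$ as arguments, coding $A$ by $\sum_{a\in A}k^a$.
\end{defn}

Order, successor and membership are definable on exponents, and we may quantify over exponents and over finite sets. If a binary relation $R$ is definable on exponents, then so is reachability along $R$, uniformly in any parameters. Indeed, $y$ is reachable from $x$ if and only if there is a finite set $S\ni x$ with the following property: every subset of $S$ that contains $x$ and is closed under the $R$-steps within $S$ contains $y$.

\subsection{Regular sequences}

\begin{defn}
A function $f\colon\N^d\to\Z$ is $k$-\textbf{regular} if the functions $n\mapsto f(k^{|w|}n+[w])$, for $w\in\Sigma^*$, generate a finitely generated $\Z$-module.
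\end{defn}

Choose a basis $f_1,\dots,f_r$ of this module and let $F=(f_1,\dots,f_r)$. There are unique integer matrices $M_a$, for $a\in\Sigma$, with $F(kn+a)=F(n)M_a$. Setting $M_{uv}=M_uM_v$, we obtain
\begin{equation}\label{eq:rep}
F([uw])=F([u])M_w,\qquad f([w])=\lambda M_w\gamma ,
\end{equation}
where $\lambda=F(0)$ and $\gamma$ is a column vector. We call $M$ the \textbf{minimal representation} of $f$. Up to conjugacy over $\Q$, it can be computed from any linear representation of $f$ by the usual minimization algorithm \cite[Chapter 2]{BR11}. Matrices always act on row vectors.

\begin{lem}\label{lem:matrix}
The map $([w],k^{|w|})\mapsto M_w$ is definable in $(\N,+,V_k,f)$.
\end{lem}

\begin{proof}
Each $f_i$ is an integer combination of functions $f(k^en+j)$, so $F$ is definable. The $f_i$ are linearly independent, so there are words $u_1,\dots,u_r$ for which the matrix $Z$ with rows $F([u_i])$ is invertible. By \eqref{eq:rep}, the rows of $ZM_w$ are $F(k^{|w|}[u_i]+[w])$. These are definable from $([w],k^{|w|})$, and $Z^{-1}$ is a fixed rational matrix.
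\end{proof}

\subsection{Finite monoids of matrices}

Let $V$ be an $M$-invariant subspace, or the quotient by one, and let $\alpha\neq0$ be a scalar. We say that $M$ is $\alpha$-\textbf{finite} on $V$ if the matrices $\alpha^{-|w|}M_w$ induce only finitely many endomorphisms of $V$.

\begin{fact}[McNaughton and Zalcstein \cite{MZ75}]\label{fact:MZ}
If every element of a finitely generated monoid of matrices over a field has an idempotent positive power, then the monoid is finite.
\end{fact}

We also use Kronecker's theorem: a nonzero algebraic integer whose conjugates all have modulus at most $1$ is a root of unity.

\section{Proof of the dichotomy for the powers of one matrix}\label{sec:one}

Throughout this section $\calM$ is an expansion of $\calB_k$. By Fact \ref{fact:BB}, each result also applies with $k$ replaced by a power of $k$. Our aim is the following.

\begin{thm}\label{thm:one}
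Let $N$ be a square integer matrix such that $k^n\mapsto N^n$ is definable in $\calM$. Then either $\calM$ defines multiplication, or there is $e\ge1$ with
\[
N^e(N^e-I)(N^e-k^eI)=0 .
\]
\end{thm}

We first need a criterion for defining multiplication. The use of the orbits of an increasing function as a grid goes back to Elgot and Rabin \cite{ER66} and Thomas \cite{Th75}. Lemmas \ref{lem:add} and \ref{lem:double} are in substance due to Villemaire \cite{V92}, and we include proofs for completeness. Proposition \ref{prop:log} extends the criterion to functions as slow as $n+\log n$, which arise from Jordan blocks.

\subsection{Defining multiplication}

\begin{lem}\label{lem:add}
If addition is definable on exponents, then $\calM$ defines multiplication.
\end{lem}

\begin{proof}
Divisibility is definable on exponents, since $a\mid b$ says that $b$ is reachable from $0$ by steps of size $a$. As $\lcm(a,a+1)=a^2+a$ for $a\ge1$, squaring and multiplication are definable on exponents. Hence so is every arithmetical relation, including the relation $D_c(n,i)$ saying that the $i$th base-$k$ digit of $n$ is $c$.

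On the other hand, $D_c(x,i)$ is definable in $\calB_k$ as a relation between $x$ and $k^i$. We have $x=n$ if and only if $D_c(x,i)\leftrightarrow D_c(n,i)$ for all $i$ and all $c<k$. Thus $\calM$ defines $x\mapsto k^x$, and this map transfers multiplication from exponents to $\N$.
\end{proof}

By an \textbf{advance} we mean a strictly increasing function $h\colon[n_0,\infty)\to\N$ that is definable on exponents and satisfies $h(n)>n$. All intervals are intervals of integers.

\begin{lem}\label{lem:window}
Let $h$ be an advance. The relation between $s\ge n_0$ and finite sets $A,B$ given by
\[
A,B\subseteq(s,h(s))\quad\text{and}\quad |A|=|B|
\]
is definable on exponents. In particular, so is the relation $a'-a=b'-b$ between points $a\le a'$ and $b\le b'$ of $[s,h(s))$.
\end{lem}

\begin{proof}
Write $\{s\}\cup A=\{a_0<\dots<a_t\}$, so that $a_0=s$ and $t=|A|$. The set
\[
G=\{h^j(a_i):j\ge0,\ 0\le i\le t\}
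\]
is definable from $s$ and $A$ by reachability. Since $h^j(a_i)\in[h^j(s),h^{j+1}(s))$, its elements are ordered lexicographically by $(j,i)$. Let $T(x)$ be the least element of $G$ greater than $h(x)$. Then
\[
T^i(s)=h^i(a_i)\quad(0\le i\le t),\qquad T^{t+1}(s)=h^{t+2}(s).
\]
So $h^{|A|+2}(s)$ is the least $y>s$ that is reachable from $s$ both along $T$ and along $h$. This point is definable from $s$ and $A$, and the points obtained from $A$ and $B$ agree exactly when $|A|=|B|$. For the last assertion take $A=(a,a']$ and $B=(b,b']$.
\end{proof}

\begin{lem}\label{lem:double}
If some advance satisfies $h(n+1)\ge h(n)+2$ for all $n\ge n_0$, then $\calM$ defines multiplication.
\end{lem}

\begin{proof}
The points $\iota(x)=h(x+n_0)+1$, for $x\in\N$, are distinct and lie outside the image of $h$. Since $h$ is injective, their forward orbits are pairwise disjoint.

Given finite sets $A$ and $B$, choose $z$ greater than all their elements and put $s=\iota(z)$. An orbit starting below $s$ meets $[s,h(s))$ exactly once: its first point $y\ge s$ has the form $h(y')$ with $y'<s$, so $y<h(s)\le h(y)$. For $x<z$, the orbit of $\iota(x)$ avoids $s$. Hence the orbits of the points of $\iota(A)$ meet $(s,h(s))$ in a set of size $|A|$, and likewise for $B$.

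Lemma \ref{lem:window} now shows that $|A|=|B|$ is definable on exponents for all finite sets. We have $a+b=c$ if and only if $b\le c$ and $|[0,a)|=|[b,c)|$, so Lemma \ref{lem:add} applies.
\end{proof}

\begin{prop}\label{prop:log}
If some advance satisfies $h(n)\ge n+\varepsilon\log n$ for a fixed $\varepsilon>0$ and all large $n$, then $\calM$ defines multiplication.
\end{prop}

\begin{proof}
We first construct a faster advance. The function $g(s)=h(s)-s$ is nondecreasing. By Lemma \ref{lem:window}, the condition $0<2t<g(s)$ is definable on exponents as a relation between $s$ and $s+t$.

For such $s$ and $t$, consider the finite sets whose two least elements are $s$ and $s+t$, and in which any three consecutive elements $a<b<c$ satisfy $c<h(a)$ and $b-a=c-b$. This family is definable by Lemma \ref{lem:window}. Since $2t<g(s)\le g(a)$ for $a\ge s$, its union is the whole progression $s+t\N$. Taking the least point above $s$ common to all these progressions, we obtain the advance
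\[
h'(s)=s+\lcm\{t:0<2t<g(s)\}.
\]
The standard bound $\lcm(1,\dots,m)\ge2^{m-1}$ gives $h'(s)-s\ge2^{g(s)/2-2}$. For large $s$ this exceeds a fixed positive power of $s$. After repeating the construction once and increasing $n_0$, we may therefore assume that $h(s)\ge3s$ for all $s\ge n_0$.

Now put $s_j=h^j(n_0)$. The set of these points is definable on exponents. Define
\[
H(x)=s_{j+1}+2(x-s_j)\qquad\text{for }s_j\le x<s_{j+1}.
\]
On this interval $H(x)\le3s_{j+1}-2\le s_{j+2}-2=H(s_{j+1})-2$. So $H(x+1)\ge H(x)+2$ for all $x\ge n_0$, and clearly $H(x)>x$. Moreover, $z=H(x)$ if and only if there is $y$ with $s_{j+1}\le y\le z<s_{j+2}$ and
\[
x-s_j=y-s_{j+1}=z-y .
\]
All these points lie in $[s_j,h^2(s_j))$. Lemma \ref{lem:window}, applied to $h^2$, shows that $H$ is definable on exponents. We conclude by Lemma \ref{lem:double}.
\end{proof}

\begin{cor}\label{cor:slope}
Suppose that $h\colon\N\to\N$ is definable on exponents and $h(n)=cn+O(1)$, where $c\notin\{0,1\}$. Then $\calM$ defines multiplication.
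\end{cor}

\begin{proof}
If $0<c<1$, replace $h$ by $n\mapsto\min\{m:h(m)\ge n\}$, which is $n/c+O(1)$. So assume $c>1$, and choose $q\geq 1$ with $h(n+q)\ge h(n)+q$ for all $n$. The function $\lfloor h(qn)/q\rfloor$ is strictly increasing, equals $cn+O(1)$, and is definable on exponents in base $k^q$. Apply Proposition \ref{prop:log} in that base.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

We treat the eigenvalues first and the Jordan blocks afterwards.

\begin{lem}\label{lem:eigen}
Suppose that $\calM$ defines $k^n\mapsto N^n$ but does not define multiplication. If $\theta$ is a nonzero eigenvalue of $N$, then $\theta$ or $\theta/k$ is a root of unity.
\end{lem}

\begin{proof}
Let $\calO$ be the ring of integers of $\Q(\theta)$, identified with $\Z^D$ by an integral basis. The homomorphism $\Q[N]\to\Q(\theta)$ sending $N$ to $\theta$ is $\Q$-linear, so $k^n\mapsto\theta^n\in\Z^D$ is definable. Assume that $\theta$ is not a root of unity.

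Let $\rho$ be the largest modulus of a conjugate of $\theta$. By Kronecker's theorem, $\rho>1$. Write $\|\cdot\|$ for the maximum norm on $\Z^D$. Equivalence of norms gives
\[
\lfloor\log_k\|\theta^n\|\rfloor=n\log_k\rho+O(1).
\]
The left side is definable on exponents, so $\rho=k$ by Corollary \ref{cor:slope}.

Next, let $c$ be the minimum of $v_\pp(\theta)/v_\pp(k)$ over the primes $\pp$ of $\calO$ dividing $k$. The largest $j$ with $\theta^n\in k^j\calO$ is $\lfloor cn\rfloor$. This function is definable on exponents, by applying $V_k$ to the nonzero coordinates of $\theta^n$. Hence $c\in\{0,1\}$. If $c=1$, then $\theta/k$ is an algebraic integer whose conjugates have modulus at most $1$, and we are done.

It remains to exclude $c=0$. In that case $\theta$ is a unit at some prime $\pp\mid k$. Let $m_j$ be the least eventual period of $(\theta^n\bmod k^j\calO)_n$, so that $m_j\mid m_{j+1}$. Then $\pp^j$ divides the nonzero element $\theta^{m_j}-1$. Taking norms gives $2^j\le(2k^{m_j})^D$, and so $m_j\ge\delta j$ for some $\delta>0$ and all large $j$.

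Put $C=\max_{\mathfrak q\mid k}v_{\mathfrak q}(k)$. In each local factor of $\calO/k^j\calO$, either $\theta$ is a unit or $\theta^{Cj}=0$. So the sequence $\theta^n\bmod k^j\calO$ is periodic from $n=Cj$ on. Let $J(s)$ be the largest $j\le s$ such that
\[
\theta^t\equiv\theta^s\pmod{k^j\calO}\qquad\text{for some }t>s,
\]
and let $h(s)$ be the least such $t$ for $j=J(s)$. Both functions are definable on exponents. Multiplying the congruence by $\theta$ shows that $J$ is nondecreasing, and we have just seen that $J(s)\ge\lfloor s/C\rfloor$. Since $h(s)=s+m_{J(s)}$, the function $h$ is an advance for which $h(s)-s$ grows at least linearly. This contradicts Proposition \ref{prop:log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $\calM$ does not define multiplication. By Lemma \ref{lem:eigen} we can choose $e$, at least the size of $N$, such that all eigenvalues of $N^e$ lie in $\{0,1,K\}$, where $K=k^e$. Then $0$ is at most a simple root of the minimal polynomial of $N^e$.

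Suppose that $\alpha\in\{1,K\}$ is a multiple root. Then $p(N^e)\mapsto\alpha p'(\alpha)$ is a well-defined linear form on $\Q[N^e]$, so $K^n\mapsto n\alpha^n$ is definable. We work in base $K$. If $\alpha=1$, then addition is definable on exponents, contradicting Lemma \ref{lem:add}. If $\alpha=K$, then
\[
h(n)=\lfloor\log_K(nK^n)\rfloor=n+\lfloor\log_Kn\rfloor
\]
is an advance on $[K,\infty)$, contradicting Proposition \ref{prop:log}. So all roots are simple.
\end{proof}

\section{Proof of the dichotomy in general}\label{sec:gen}

Let $f\colon\N^d\to\Z$ be $k$-regular, with minimal representation $M$ of dimension $r$. We consider two conditions on $M$. The first concerns one word at a time.
\begin{enumerate}
\item[(C1)] For every nonempty word $v$ there is $e\ge1$ such that $M_v^e$ is annihilated by $X(X-1)(X-k^{e|v|})$.
\end{enumerate}
When this holds for $v$, let $P_v$ and $Q_v$ be the spectral projections of $M_v^e$ for the eigenvalues $k^{e|v|}$ and $1$. They are rational polynomials in $M_v$. They do not depend on $e$ and do not change when $v$ is replaced by a power. We have
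\begin{equation}\label{eq:spec}
M_v^{en}=k^{e|v|n}P_v+Q_v\qquad(n\ge1).
\end{equation}
The second condition restricts the order in which the two kinds of eigenvalue can occur.
\begin{enumerate}
\item[(C2)] $P_uM_xQ_v=0$ for all nonempty words $u,v$ and all words $x$.
\end{enumerate}

\begin{thm}\label{thm:char}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $f$ is $k$-synchronized.
\item $(\N,+,V_k,f)$ does not define multiplication.
\item $M$ satisfies {\rm(C1)} and {\rm(C2)}.
\item There is an invariant subspace $W\subseteq\Q^r$ such that $M$ is $k$-finite on $W$ and $1$-finite on $\Q^r/W$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). This follows from the decidability of the theory of $\calB_k$.

(b)$\Rightarrow$(c). Let $v$ be nonempty and put $K=k^{|v|}$. Since $[v^n]=\frac{K^n-1}{K-1}[v]$, Lemma \ref{lem:matrix} shows that $K^n\mapsto M_v^n$ is definable. Theorem \ref{thm:one}, in base $K$, gives (C1).

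For (C2), replace $u$ and $v$ by powers so that they have the same length $\ell$ and satisfy \eqref{eq:spec} with $e=1$. Put $K=k^\ell$. Then
\[
[u^mxv^n]=k^{|x|}\,\frac{K^{m+n}-K^n}{K-1}\,[u]+K^n[x]+\frac{K^n-1}{K-1}\,[v].
\]
By Lemma \ref{lem:matrix}, the matrix $M_{u^mxv^n}$ is a definable function of $(K^n,K^{m+n})$. For $m,n\ge1$ it equals
\[
K^{m+n}P_uM_xP_v+K^nQ_uM_xP_v+Q_uM_xQ_v+K^mP_uM_xQ_v .
\]
The first three terms are also definable from $(K^n,K^{m+n})$. If $P_uM_xQ_v\ne0$, it follows that $(K^n,K^{m+n})\mapsto K^m$ is definable. Then addition is definable on exponents in base $K$, and Lemma \ref{lem:add} contradicts (b).

(c)$\Rightarrow$(d). Let $W$ be the span of the rows of all the matrices $P_uM_x$. This subspace is invariant. Let $v$ be nonempty and take $e$ as in (C1). By (C2) we have $WQ_v=0$, so $(k^{-|v|}M_v)^e$ acts on $W$ as the idempotent $P_v$. The rows of $P_v$ lie in $W$, so $M_v^e$ acts on $\Q^r/W$ as the idempotent $Q_v$. Both finiteness assertions now follow from Fact \ref{fact:MZ}.

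(d)$\Rightarrow$(a). With the notation of \eqref{eq:rep}, the cosets $\lambda M_w+W$ form a finite set $S$, on which words act on the right. Put $s_0=\lambda+W$, and choose a representative $\sigma(s)$ of each $s\in S$, with $\sigma(s_0)=\lambda$. For $s\in S$ and $a\in\Sigma$, let
\[
\eta(s,a)=\sigma(s)M_a-\sigma(sa)\in W .
\]
For $w=a_{\ell-1}\cdots a_0$, telescoping gives
\begin{equation}\label{eq:tele}
\lambda M_w\gamma=\sigma(s_0w)\gamma+\sum_{i<\ell}\eta(s_0w_{>i},a_i)\,M_{w_{<i}}\gamma .
\end{equation}
Write the $i$th summand as $c_ik^i$. The rational number $c_i$ is determined by the state $s_0w_{>i}$, the letter $a_i$, and the restriction of $k^{-i}M_{w_{<i}}$ to $W$. This restriction is the image of $w_{<i}$ in a finite monoid. So the $c_i$ lie in a fixed finite set $C$, and for each $c\in C$ a finite automaton can verify, digit by digit, that a number equals
\[
y_c=\sum_{i:\,c_i=c}k^i .
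\]
Take $w$ to be the shortest expansion of $n$. Then $\sigma(s_0w)\gamma$ and all the $y_c$ are definable functions of $n$ in $\calB_k$. Hence so is $f(n)=\sigma(s_0w)\gamma+\sum_{c\in C}c\,y_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The dichotomy is the equivalence of (a) and (b). To decide which case holds, compute $M$ up to conjugacy over $\Q$, which does not affect (c) or (d). Then run two searches in parallel.

The first enumerates rational subspaces $W$, together with finite sets of endomorphisms of $W$ and of $\Q^r/W$. It stops when $W$ is invariant and the two sets contain the identity and are closed under multiplication by the matrices $k^{-1}M_a$ and $M_a$, respectively. It stops exactly when (d) holds.

The second enumerates words in search of a violation of (C1) or (C2). A given word $v$ satisfies (C1) if and only if every nonzero root $\theta$ of the minimal polynomial of $M_v$ is simple and one of $\theta$, $\theta/k^{|v|}$ is a root of unity. This is decidable, and when it holds we can compute $P_v$ and $Q_v$. So the second search stops exactly when (c) fails.

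By Theorem \ref{thm:char}, exactly one search stops. If it is the first, the proof of (d)$\Rightarrow$(a) constructs the automaton.
\end{proof}

\begin{exam}
The sum-of-digits function takes the value $n$ at $[1^n]$, so it violates (C1).

Digit reversal is also $k$-regular. It is $O(n)$ and not $o(n)$, so it passes the growth test from the introduction. However, its value at $[10^m10^n]$ is $k^{m+1}+1$. Under (C1) and (C2), this value would be a linear combination of $1$, $k^n$ and $k^{m+n}$ whenever $m$ and $n$ are positive multiples of a suitable $e$.

Thus each of these functions defines multiplication over $\calB_k$.
\end{exam}

\section{Further results}\label{sec:fur}

\subsection{Counting functions}

If a $k$-automatic relation $R\subseteq\N^d\times\N^m$ has finite fibres, then the function $n\mapsto|\{y:(n,y)\in R\}|$ is effectively $k$-regular \cite{CRS12,CCS}. Theorem \ref{thm:main} therefore has the following consequence.

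\begin{cor}\label{cor:count}
The counting function of such a relation is either definable in $\calB_k$ or defines multiplication over $\calB_k$, and it is decidable which.
\end{cor}

For $X\subseteq\N$, put $\pi_X(n)=|X\cap[0,n)|$. For these functions we can remove $V_k$ from the language.

\begin{thm}\label{thm:five}
Let $X\subseteq\N$ be $k$-automatic. Then $(\N,+,\pi_X)$ has the same definable sets as one of
\[
(\N,+),\quad(\N,+,k^{\N}),\quad(\N,+,x\mapsto k^x),\quad(\N,+,V_k),\quad(\N,+,\times).
\]
\end{thm}

The proof uses four known results.

\begin{fact}\label{fact:four}
Let $X\subseteq\N$ be $k$-automatic.
\begin{enumerate}[\rm(i)]
\item {\rm(B\`es \cite{Bes97})} Unless $X$ is eventually periodic, $(\N,+,X)$ defines $k^{\N}$.
\item {\rm(Bell, Block Gorman and Schulz \cite{BBS25})} Unless $X$ is definable in $(\N,+,k^{\N})$, the structure $(\N,+,X)$ defines $V_k$.
\item {\rm(Semenov \cite{Sem80}; see also \cite{BBS25})} If $X$ is definable in $(\N,+,k^{\N})$, then it is a finite union of sets $[u_1v_1^*\cdots u_pv_p^*T]$. Here $T$ is either $\{\varepsilon\}$ or the set of expansions whose length and value satisfy fixed congruences.
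\item {\rm(\cite{SYZS92})} A regular language has polynomially many words of each length if and only if it is a finite union of languages $x_0v_1^*x_1\cdots v_p^*x_p$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Write $\pi=\pi_X$ and $\calM=(\N,+,\pi)$. The structure $\calM$ defines $X$. Since $\pi$ is computable, it is definable in $(\N,+,\times)$. If $X$ is eventually periodic, we obtain $(\N,+)$. If $X$ is not definable in $(\N,+,k^{\N})$, then Fact \ref{fact:four}(ii) and Corollary \ref{cor:count} give one of the last two structures. By Fact \ref{fact:four}(i), we may now assume that $\calM$ defines $k^{\N}$ and that $X$ is definable in $(\N,+,k^{\N})$.

\smallskip
\emph{Step 1: reduction to a sparse set.} By Fact \ref{fact:four}(iii), there is $m\ge1$ such that $X\cap[0,k^j)$ is a union of polynomially many (in $j$) finite progressions of difference $m$. Let $S$ consist of $0$ and all $n$ such that exactly one of $n$ and $n+m$ lies in $X$. For such $n$ with $n+m<k^j$, either $n$ ends one of the progressions or $n+m$ begins one. So the expansions of the elements of $S$, with leading zeros allowed, form a regular language of polynomial growth. By Fact \ref{fact:four}(iv), so do their prefixes.

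If $s$ is the largest element of $S$ with $s\le n$, then $X$ has period $m$ on $(s,n)$. Hence $\pi(n)-\pi(s)$ is a definable function of $n$ in $(\N,+,X)$. It follows that $\calM$ has the same definable sets as $(\N,+,k^{\N},\pi|_S)$.

\smallskip
\emph{Step 2: counting accepted words.} Call a sequence \emph{elementary} if, on each residue class modulo some $e$, it eventually has the form $\alpha k^i+P(i)$ with $\alpha\in\Q$ and $P\in\Q[x]$. Elementary sequences are closed under linear combinations, shifts, partial sums, and multiplication by periodic rational sequences.

Take a complete deterministic automaton for $\{w:[w]\in X\}$, with initial state $q_0$ and all states reachable. Let $c_q(i)$ be the number of words of length $i$ accepted from $q$. We claim that $c_q$ is elementary.

Call $q$ \emph{periodic} if any two words of equal length whose values differ by $m$ are both accepted or both rejected from $q$. For such $q$ and large $i$,
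\[
c_q(i)=\sum_{j<m}\chi_{q,j}(i)\left\lceil\frac{k^i-j}{m}\right\rceil ,
\]
where $\chi_{q,j}(i)\in\{0,1\}$ records whether the expansion of $j$ of length $i$ is accepted from $q$. Both $\chi_{q,j}(i)$ and $k^i\bmod m$ are eventually periodic in $i$, so $c_q$ is elementary.

A word leading from $q_0$ to a nonperiodic state is a prefix of an expansion of an element of $S$. So if $B$ is the adjacency matrix of the nonperiodic states, the entries of $B^i$ grow at most polynomially. By Kronecker's theorem, the nonzero eigenvalues of $B$ are roots of unity. The vector $c(i)$ of counts at the nonperiodic states satisfies $c(i+1)=Bc(i)+b(i)$, where the entries of $b$ are elementary. Thus each series $\sum_ic_q(i)z^i$ is rational, and its poles have the form $\zeta$ or $\zeta/k$ with $\zeta$ a root of unity. The poles $\zeta/k$ are simple because $0\le c_q(i)\le k^i$. This proves the claim.

\smallskip
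\emph{Step 3: a formula on $S$.} For $w=a_{\ell-1}\cdots a_0$, sort the numbers below $[w]$ by the first digit at which they differ from $w$. This gives
\begin{equation}\label{eq:pi}
\pi([w])=\sum_{i<\ell}\ \sum_{a<a_i}c_{q_0w_{>i}a}(i).
\end{equation}
By Fact \ref{fact:four}(iv), the expansions of elements of $S$ form finitely many families
\[
w=x_0v_1^{n_1}x_1\cdots v_p^{n_p}x_p\qquad(n_1,\dots,n_p\ge0).
\]
Split these families, replacing the $v_j$ by powers that act idempotently on the states and absorbing finitely many copies into the $x_j$. We may then assume that all $v_j$ have the same length $e$ and that $v_j$ fixes the state $q_0x_0\cdots x_{j-1}$.

Fix one family, and put $i_j=|v_j^{n_j}x_j\cdots v_p^{n_p}x_p|$ and $i_{p+1}=0$. For $j\le p$, the possible values of $i_j$ form an infinite progression $I_j$ of difference $e$. The block $v_j^{n_j}$ occupies the positions $[i_{j+1}+|x_j|,i_j)$. At these positions the inner sum in \eqref{eq:pi} is a fixed elementary sequence in $i$, so the block contributes a difference of two of its partial sums. The word $x_{j-1}$ contributes an elementary function of $i_j$. Therefore
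\begin{equation}\label{eq:sep}
\pi([w])=C+g_1(i_1)+\dots+g_p(i_p),
\end{equation}
with $C$ constant and each $g_j$ elementary.

The number $[w]$ is an affine function of $k^{i_1},\dots,k^{i_p}$ with rational coefficients, and the set of these tuples is definable in $(\N,+,k^{\N})$. So by \eqref{eq:sep}, the maps $k^i\mapsto g_j(i)$, for $i\in I_j$, define $\pi$ on the family. Conversely, $\calM$ defines these maps, by induction on $j$: let $n_j$ vary, set the other exponents to zero, and subtract the terms $g_1,\dots,g_{j-1}$ from \eqref{eq:sep}.

\smallskip
\emph{Step 4: conclusion.} Remove the definable terms $\alpha k^i$ from the $g_j$. We find that $\calM$ has the same definable sets as an expansion of $(\N,+,k^{\N})$ by finitely many maps $k^i\mapsto P(i)$, each with $P\in\Q[x]$ and $i$ in an infinite progression.

If all these polynomials are constant, we obtain $(\N,+,k^{\N})$. Otherwise, taking finite differences defines $k^i\mapsto i$ on a progression, and hence for all $i$. If the largest degree is $1$, we obtain $(\N,+,x\mapsto k^x)$. If it is at least $2$, finite differences also define $k^i\mapsto i^2$ on a progression. Then squaring is definable on a progression, and so multiplication is definable.
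\end{proof}

\subsection{Pisot numeration systems}

Let $\beta$ be a Pisot number with conjugates $\beta=\beta_1,\dots,\beta_s$. Let $U=(U_j)$ be an increasing integer sequence with $U_0=1$ that satisfies the recurrence given by the minimal polynomial of $\beta$. The Fibonacci system is the basic example. Let $L$ be the language of greedy $U$-expansions, with leading zeros allowed, and write $[w]_U$ for the value of $w$.

\begin{fact}[\cite{FS96,BH97}]\label{fact:pisot}
The language $L$ is regular. For each finite $C\subseteq\Z$, the words $c_{\ell-1}\cdots c_0$ over $C$ with $\sum_jc_jU_j=0$ form a regular language.
\end{fact}

For $f\colon\N\to\N$, put $S_f(w)=f([w]_U)$ if $w\in L$, and $S_f(w)=0$ otherwise. We call $f$ \textbf{$U$-regular} if $S_f$ has a linear representation $\lambda M_w\gamma$ over $\Q$. We call it \textbf{$U$-synchronized} if its graph, written with $U$-expansions of equal length, is regular (compare \cite{CCS}).

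\begin{thm}\label{thm:pisot}
It is decidable whether a $U$-regular sequence is $U$-synchronized.
\end{thm}

\begin{proof}
Take a minimal representation of $S_f$, of dimension $r$. Each entry of $M_w$ is then a fixed linear combination of finitely many values $S_f(ywz)$. We work over $E=\Q(\beta_1,\dots,\beta_s)$ and put $\beta_0=1$.

For every $t\ge1$, the numbers $\beta_0^t,\dots,\beta_s^t$ are distinct. Otherwise, applying an automorphism of $E$ would give $\beta^t=\beta_j^t$ for some $j\ne1$, which is impossible since $|\beta_j|\le1$. We show that $f$ is $U$-synchronized if and only if either of the following holds.
\begin{enumerate}
\item[(c$'$)] For each nonempty $v$, some power $M_v^e$ with $e\ge1$ is annihilated by $X\prod_{i=0}^s(X-\beta_i^{e|v|})$. Moreover, the corresponding spectral projections satisfy $P_{u,i}M_xP_{v,j}=0$ whenever $i\ne0$ and $j\ne i$.
\item[(d$'$)] There are invariant subspaces $W_1,\dots,W_s\subseteq E^r$ such that $M$ is $\beta_i$-finite on $W_i$ and $1$-finite on $E^r/\sum_iW_i$.
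\end{enumerate}
The two parallel searches used for Theorem \ref{thm:main} then give the algorithm.

Suppose that $f$ is $U$-synchronized. By pumping, there is $t$ such that $f([w]_U)$ has at most $|w|+t$ digits. Delete the second track from a deterministic automaton for the graph of $f$. The resulting automaton has exactly one accepting run on $0^tw$ if $w\in L$, and none otherwise. So each output digit is determined by the input digit at that position, together with the images in the transition monoid of the input on either side.

Choose $e$ such that all $e$th powers in this monoid are idempotent, and fix words $y,x,z$ and nonempty words $u,v$. Either $S_f(yu^{em}xv^{en}z)$ vanishes for all $m,n\ge2$, or for all such $m,n$ it has an expansion
\[
y'(u')^{m-2}x'(v')^{n-2}z',\qquad |u'|=e|u|,\quad|v'|=e|v|,
\]
in which the primed words are fixed. Now $U_j$ is a linear combination of $\beta_1^j,\dots,\beta_s^j$. Summing geometric series, we see that each entry of $M_{u^{em}xv^{en}}$, for $m,n\ge2$, is a linear combination of
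\begin{equation}\label{eq:chars}
1,\qquad\beta_i^{e|v|n},\qquad\beta_i^{e|u|m+e|v|n}\qquad(1\le i\le s).
\end{equation}
The same argument with one repeated word gives the first part of (c$'$), after doubling $e$. Expand $M_u^{em}M_xM_v^{en}$ spectrally and compare with \eqref{eq:chars}. Since distinct exponential functions of $(m,n)$ are linearly independent, we obtain the second part.

Assume (c$'$), and let $W_i$ be the span of the rows of all $P_{u,i}M_x$. Then $(\beta_i^{-|v|}M_v)^e$ acts on $W_i$ as $P_{v,i}$, and $M_v^e$ acts on the quotient by $\sum_iW_i$ as $P_{v,0}$. Fact \ref{fact:MZ} gives (d$'$).

Finally, assume (d$'$). Use \eqref{eq:tele} with $W=\sum_iW_i$, and split each of the finitely many vectors $\eta(\cdot,\cdot)$ into components in the $W_i$. This yields
\[
S_f(w)=b+\sum_{j<|w|}\sum_{i=1}^sc_{i,j}\beta_i^j .
\]
The coefficients lie in a finite subset of $E$ and can be verified by a finite automaton, as before. The minimal recurrence of $U$ has order $s$, so each sequence $(\beta_i^j)_j$ is an $E$-linear combination of the sequences $(U_{j+t})_j$ with $0\le t<s$. Substitute these combinations, and apply a $\Q$-linear map $E\to\Q$ that fixes $1$. We obtain
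\[
S_f(w)=b'+\sum_{j<|w|}\sum_{t<s}d_{t,j}U_{j+t},
\]
where the coefficients are now rational, lie in a finite set, and can still be verified by a finite automaton. After clearing denominators, Fact \ref{fact:pisot} shows that the graph of $f$ is regular.
\end{proof}

The proof of Lemma \ref{lem:eigen} uses the primes dividing the base, and there are none when $\beta$ is a unit. So our argument does not give the logical half of Theorem \ref{thm:main} for Pisot systems.

\begin{ques}
Does every $U$-regular sequence that is not $U$-synchronized define multiplication over the B\"uchi arithmetic of $U$?
\end{ques}

Our algorithms are parallel searches, and we have not bounded their running time.

\begin{ques}
What is the complexity of deciding whether a $k$-regular sequence is $k$-synchronized?
\end{ques}

\end{document}
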